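\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\O}{\Omega}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\IP}{(\mathbf{I}-\mathbf{P})}

\begin{document}

\title[An elementary proof of the $L^6$ macroscopic estimate]{An elementary proof of the $L^6$ macroscopic estimate with specular reflection boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen and Kim \cite{CK} that bounds in $L^6$ the macroscopic part of a solution to the linear Boltzmann or Landau equation with specular reflection. We integrate the equation along straight segments in three independent directions and apply the Loomis--Whitney inequality. The proof needs no elliptic problem, Korn inequality or singular integral, and it works in every bounded Lipschitz domain.
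\end{abstract}

\maketitle

\section{Introduction}

Let $\O\subset\R^3$ be a bounded connected open set with Lipschitz boundary, for instance a $C^1$ domain, and let $n(x)$ be its outward unit normal. A gas in $\O$ with Strouhal number $\e^s$ and Knudsen number $\e^k$, where $\e>0$ and $s,k\ge0$, is described by
\[
\e^s\p_tF+v\cdot\nabla_xF=\e^{-k}Q_\alpha(F,F),\qquad (t,x,v)\in\R_+\times\O\times\R^3 .
\]
Here $Q_\alpha$ is the hard-sphere Boltzmann operator ($\alpha=B$) or the Coulomb Landau operator ($\alpha=L$). At the wall the particles are reflected specularly, so that $v$ becomes $v^*:=v-2(n(x)\cdot v)n(x)$.

\subsection{Linear problem}
Linearization at the Maxwellian $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ leads to
\begin{equation}\label{eq}
\begin{split}
\p_tf+\frac1{\e^s}v\cdot\nabla_xf+\frac1{\e^{k+s}}\mathcal L_\alpha f=g\quad&\text{for }x\in\O,\\
f(t,x,v)=f(t,x,v^*)\quad&\text{for }x\in\p\O,
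\end{split}
\end{equation}
where $\mathcal L_\alpha f=-\mu^{-1/2}[Q_\alpha(\mu,\sqrt\mu f)+Q_\alpha(\sqrt\mu f,\mu)]$. The null space of $\mathcal L_\alpha$ has as an orthonormal basis the five components of
\[
\chi=(\chi_0,\dots,\chi_4):=\Big(1,\ v,\ \frac{|v|^2-3}{\sqrt6}\Big)\sqrt\mu .
\]
Let $\P$ be the $L^2_v$-projection onto this space. We write
\begin{equation}\label{decomp}
f=u\cdot\chi+r,\qquad u=(a,b,c):=\int_{\R^3}f\chi\dd v\in\R\times\R^3\times\R,\qquad r:=\IP f .
\end{equation}
The source is assumed to satisfy $\P g=0$. The only property of the collision operator used in the proof is $\P\mathcal L_\alpha=0$.

Call $\psi(x,v)$ \emph{admissible} if $\psi/\sqrt\mu$ is smooth on $\overline\O\times\R^3$, grows at most polynomially in $v$ together with its $x$-gradient, and $\psi(x,v^*)=\psi(x,v)$ on $\p\O$. For such $\psi$ the boundary integrand $(n\cdot v)f\psi$ in Green's formula is odd under $v\mapsto v^*$, so it contributes nothing. As in \cite{CK}, we work with solutions $f(t)\in L^2_{x,v}$ through the resulting weak formulation
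\begin{equation}\label{weak}
-\iint_{\O\times\R^3}f\,v\cdot\nabla_x\psi\dd x\dd v=\iint_{\O\times\R^3}h\psi\dd x\dd v\qquad\text{for all admissible }\psi,
\end{equation}
in which
\begin{equation}\label{h}
h:=\e^s(g-\p_tf)-\e^{-k}\mathcal L_\alpha f .
\end{equation}

\subsection{Angular momentum}
The rigid fields tangent to the boundary form the space
\[
\mathcal R_\O:=\{R(x)=Mx+x_0:\ M^T=-M,\ x_0\in\R^3,\ R\cdot n=0\text{ a.e. on }\p\O\}.
\]
The functions $\psi=\chi_0$, $\psi=\chi_4$ and $\psi=(R(x)\cdot v)\chi_0$ with $R\in\mathcal R_\O$ are admissible. They satisfy $v\cdot\nabla_x\psi=0$ and $\P\psi=\psi$, so \eqref{weak} gives $\frac{\mathrm d}{\mathrm dt}\iint f\psi=0$. Thus mass, energy and angular momentum are conserved, and the conditions
\begin{equation}\label{cons}
\int_\O a\dd x=\int_\O c\dd x=0,\qquad \int_\O R\cdot b\dd x=0\quad\text{for all }R\in\mathcal R_\O
\end{equation}
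hold at all times if they hold initially.

\subsection{Main result}
We prove Theorem 1 of \cite{CK}, with Lipschitz in place of $C^1$ regularity of the boundary. Put $\nu(v)=\sqrt{1+|v|^2}$.

\begin{theorem}\label{thm}
Let $\alpha\in\{B,L\}$. Suppose that $f$ solves \eqref{eq} with $\P g=0$, and that its initial datum satisfies \eqref{cons}. Then, at every time at which \eqref{weak} holds,
\[
\frac{\|\P f\|_{L^6_{x,v}}^6}{\e^s}\lesssim\frac{\|\IP f\|_{L^6_{x,v}}^6}{\e^s}+\frac{\|\mu^{1/4}\mathcal L_\alpha f\|_{L^2_{x,v}}^6}{\e^{s+6k}}+\e^{5s}\|\nu^{-1/2}(g-\p_tf)\|_{L^2_{x,v}}^6 .
\]
The constant depends only on $\O$, and $\P f\in L^6_{x,v}$ is not assumed in advance.
\end{theorem}

The first bound of this kind is due to Esposito, Guo, Kim and Marra \cite{EGKM2}. They treated diffuse reflection by the test function method of \cite{EGKM}, which estimates $a$, $b$ and $c$ separately through auxiliary elliptic problems. For specular reflection, Chen and Kim \cite{CK} use the symmetric Poisson system of Bernou, Carrapatoso, Mischler and Tristani \cite{BCMT} and the Korn inequality of Desvillettes and Villani \cite{DV}. They obtain $W^{2,6/5}$ regularity for that system by verifying the complementing condition of \cite{ADN}. An $L^6$ bound for Maxwell boundary conditions in $C^3$ domains, with $\|\P f\|_{L^2}$ on the right side, appears in \cite{GJZ}. For $L^2$ decay of scattering and Fokker--Planck models, Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM} work instead with trajectories and a Bogovskii-type inverse of the divergence. The standard $L^p$ theory of that operator, like elliptic $L^p$ regularity, rests on singular integrals.

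Our proof rests on two observations. For fixed $v$, the equation controls the derivative of $f(\cdot,v)$ in the direction $v$. On the other hand, the whole vector $u(x)$ can be read off from $f(x,\cdot)$ on any small ball of velocities, up to an error of the size of $r$. Three such balls provide three independent directions, and this is all that the Gagliardo--Nirenberg proof of $H^1\subset L^6$ requires. The error $r$ is never differentiated, so no singular integral arises. This gives the $L^6$ bound up to the term $\|u\|_{L^2}$, which we remove by a weak compactness argument along the same segments.

The individual tools are classical. The slicing argument is that of Gagliardo \cite{Ga} and Nirenberg \cite{Ni}. Strauss \cite{St} adapted it to vector fields with controlled symmetric gradient, and Spector and Van Schaftingen \cite{SVS} developed it with the Loomis--Whitney inequality \cite{LW} in nonorthogonal directions. The contradiction argument for the $L^2$ bound, including the identification of the limit, follows the scheme of Guo \cite{Guo}. Gaining compactness by turning a velocity integral into a space integral goes back to Vidav \cite{Vi}. We have not found the slicing argument applied to the macroscopic estimate before.

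\begin{remark}
In \cite{CK} the fields of $\mathcal R_\O$ are taken with $x_0=0$, which amounts to a choice of origin. Indeed, each $R\in\mathcal R_\O$ satisfies $\int_\O R_i\dd x=\int_{\p\O}x_i\,R\cdot n\dd S=0$, so it vanishes at the center of mass. The two definitions therefore agree when that point is the origin. They must agree for the estimate to be true. Otherwise some $R\in\mathcal R_\O\setminus\{0\}$ is $L^2$-orthogonal to the smaller space, and the steady solution $f=(R\cdot v)\chi_0$ with $g=0$ is a counterexample. Likewise, $f=a\chi_0$ with $a$ locally constant and of mean zero shows that $\O$ must be connected.
\end{remark}

\begin{remark}
As in \cite{CK}, one step is by contradiction, so the constant is not explicit. The time-integrated $L^2$ estimate, which is the second result of \cite{CK}, is not treated here.
\end{remark}

\textbf{Outline}. Section \ref{sec:prelim} contains the elementary tools. In Section \ref{sec:l6} we bound $\|u\|_{L^6}$ in terms of $\|u\|_{L^2}$. In Section \ref{sec:l2} we bound $\|u\|_{L^2}$ and conclude Theorem \ref{thm}.

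\section{Preliminary results}\label{sec:prelim}

Let $\mathbb B=\{|v|<1\}$. From now on $\|\cdot\|_p$ is the norm of $L^p(\O)$ for functions of $x$, and of $L^p(\O\times\mathbb B)$ for functions of $(x,v)$. Norms over $\O\times\R^3$ are still written $\|\cdot\|_{L^p_{x,v}}$.

On $\mathbb B$ we have $|\chi|^2\le\frac72(2\pi)^{-3/2}<1$. Moreover, a polynomial that vanishes on a ball is zero. Hence, by equivalence of norms on $\R^5$, for every ball $W\subset\mathbb B$,
\begin{equation}\label{equiv}
|\xi|\lesssim_W\|\xi\cdot\chi\|_{L^2(W)}\qquad\text{for all }\xi\in\R^5 .
\end{equation}

\subsection{Segments in a Lipschitz domain}

\begin{lemma}\label{lem:cover}
There are finitely many pairs $(U,V)$, each consisting of an open set $U\subset\O$ and an open ball $V\subset\mathbb B$, such that the sets $U$ cover $\O$ and
\[
x+\tau v\in\O\qquad\text{for all }x\in U,\ v\in V,\ \tau\in[0,1].
\]
\end{lemma}

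\begin{proof}
For $y\in\overline\O$ take $U=\O\cap B_\rho(y)$ with $\rho=\rho(y)\le1$ small. If $y\in\O$, require $B_{2\rho}(y)\subset\O$ and take $V=B_\rho(0)$. If $y\in\p\O$, require that in suitable orthonormal coordinates $\O$ coincide in $B_{2\rho}(y)$ with $\{x_3>\varphi(x_1,x_2)\}$, where $\varphi$ is $\ell$-Lipschitz. Then any ball $V\subset\{|v|<\rho,\ v_3>\ell|(v_1,v_2)|\}$ works. Finitely many of the balls $B_\rho(y)$ cover $\overline\O$.
\end{proof}

We fix these pairs, so constants that depend on them depend only on $\O$.

Suppose that $f,h\in L^2(\O\times\mathbb B)$ and $v\cdot\nabla_xf=h$ in distributions. For a.e.\ $v$, the function $h(\cdot,v)$ is then the weak derivative of $f(\cdot,v)$ in the direction $v$. Hence $f(\cdot,v)$ has a representative that is locally absolutely continuous on almost every line in that direction. In particular, for a.e.\ $v\in V$ and a.e.\ $x\in U$,
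\begin{equation}\label{line}
f(x+\tau v,v)=f(x,v)+\int_0^\tau h(x+\sigma v,v)\dd\sigma,\qquad0\le\tau\le1 .
\end{equation}

\subsection{Loomis--Whitney inequality}

\begin{lemma}[\cite{LW,Ga}]\label{lem:LW}
Let $w_1,w_2,w_3\in\R^3$ be linearly independent, and let $H_1,H_2,H_3\in L^1(\R^3)$ be nonnegative. Then
\[
\int_{\R^3}\prod_{i=1}^3\Big(\int_\R H_i(x+\tau w_i)\dd\tau\Big)^{1/2}\dd x\le|\det(w_1,w_2,w_3)|^{-1/2}\prod_{i=1}^3\|H_i\|_{L^1}^{1/2}.
\]
\end{lemma}

\begin{proof}
A linear change of variables produces the determinant factor and reduces the claim to the standard basis. The $i$-th inner integral $G_i$ is then independent of $x_i$. By the Cauchy--Schwarz inequality, first in $x_3$ and then in $(x_1,x_2)$,
\[
\int_{\R^3}(G_1G_2G_3)^{1/2}\dd x\le\int_{\R^2}G_3^{1/2}\Big(\int_\R G_1\dd x_3\int_\R G_2\dd x_3\Big)^{1/2}\dd x_1\dd x_2\le\prod_{i=1}^3\|H_i\|_{L^1}^{1/2}.\qedhere
\]
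\end{proof}

\section{$L^6$ estimate}\label{sec:l6}

The gain of integrability uses neither the boundary condition nor the conservation laws.

\begin{lemma}\label{lem:l6}
Let $f\in L^2_{x,v}$ be decomposed as in \eqref{decomp}. If $h\in L^2(\O\times\mathbb B)$ and $v\cdot\nabla_xf=h$ in distributions on $\O\times\mathbb B$, then
\[
\|u\|_6\lesssim D:=\|r\|_6+\|u\|_2+\|h\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume $D<\infty$. To work with finite quantities, we truncate at a height $\lambda>0$:
\[
f_\lambda:=\min(|f|,\lambda),\qquad u_\lambda:=\frac{\lambda\,u}{\max(|u|,\lambda)} .
\]
All constants below are independent of $\lambda$. Since $|\chi|\le1$ on $\mathbb B$, we have $|u_\lambda\cdot\chi|\le\min(|u\cdot\chi|,\lambda)$ there. Together with $|u_\lambda|=\min(|u|,\lambda)$ and $f=u\cdot\chi+r$, this gives
\begin{equation}\label{compare}
|u_\lambda\cdot\chi|\le f_\lambda+|r|,\qquad f_\lambda\le|u_\lambda|+|r|\qquad\text{on }\O\times\mathbb B .
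\end{equation}
Set $H:=f_\lambda^4+4f_\lambda^3|h|$ on $\O\times\mathbb B$, and $H:=0$ for $x\notin\O$. By H\"older's inequality and the second bound in \eqref{compare},
\begin{equation}\label{H}
\|H\|_1\le\|f_\lambda\|_6^3\big(\|f_\lambda\|_2+4\|h\|_2\big)\lesssim\big(\|u_\lambda\|_6+D\big)^3D .
\end{equation}

Fix a pair $(U,V)$. By \eqref{line} and the chain rule, the $\tau$-derivative of $f_\lambda^4(x+\tau v,v)$ is bounded in absolute value by $4(f_\lambda^3|h|)(x+\tau v,v)$. The value at $\tau=0$ is at most the mean over $[0,1]$ plus the total variation, so
\begin{equation}\label{slice}
f_\lambda(x,v)^4\le\int_\R H(x+\tau v,v)\dd\tau\qquad\text{for a.e. }(x,v)\in U\times V .
\end{equation}

The ball $V$ contains three linearly independent vectors. Around them choose small balls $V_1,V_2,V_3\subset V$ such that $|\det(w_1,w_2,w_3)|\gtrsim1$ whenever $w_i\in V_i$. Applying \eqref{equiv} on each $V_i$, with the first bound in \eqref{compare}, we get
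\[
|u_\lambda(x)|\lesssim\min_{1\le i\le3}\|f_\lambda(x,\cdot)\|_{L^2(V_i)}+\|r(x,\cdot)\|_{L^6(\mathbb B)} .
\]
Bound the minimum by the geometric mean, take the sixth power, and integrate over $U$. Then \eqref{slice}, Lemma \ref{lem:LW} and the Cauchy--Schwarz inequality yield
\begin{align*}
\int_U|u_\lambda|^6\dd x
&\lesssim\|r\|_6^6+\int_{V_1\times V_2\times V_3}\Big(\int_U\prod_{i=1}^3f_\lambda(x,w_i)^2\dd x\Big)\dd w_1\dd w_2\dd w_3\\
&\lesssim\|r\|_6^6+\prod_{i=1}^3\int_{V_i}\|H(\cdot,w_i)\|_{L^1(\R^3)}^{1/2}\dd w_i
\ \lesssim\ \|r\|_6^6+\|H\|_1^{3/2}.
\end{align*}
Summing over the pairs and using \eqref{H}, we obtain
\[
\|u_\lambda\|_6^6\lesssim D^6+\|u_\lambda\|_6^{9/2}D^{3/2}.
\]
Since $\|u_\lambda\|_6$ is finite, Young's inequality gives $\|u_\lambda\|_6\lesssim D$. The lemma follows by monotone convergence as $\lambda\to\infty$.
\end{proof}

\section{$L^2$ estimate and proof of Theorem \ref{thm}}\label{sec:l2}

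\begin{lemma}\label{lem:l2}
Let $f$ and $h$ be any functions with $f,\,\mu^{1/4}h\in L^2_{x,v}$ that satisfy \eqref{weak} and \eqref{cons}. Then
\[
\|u\|_2\lesssim\|r\|_2+\|\mu^{1/4}h\|_{L^2_{x,v}} .
\]
\end{lemma}

\begin{proof}
If the bound fails, there are such pairs $(f_m,h_m)$, with $f_m=u_m\cdot\chi+r_m$, for which
\[
\|u_m\|_2=1,\qquad\|r_m\|_2+\|\mu^{1/4}h_m\|_{L^2_{x,v}}\to0 .
\]
Along a subsequence, $u_m=(a_m,b_m,c_m)$ converges weakly in $L^2(\O)$ to some $u=(a,b,c)$, which satisfies \eqref{cons}.

\textit{Step 1: the weak limit is zero.}
Passing to the limit in \eqref{weak} with $\psi\in C_c^\infty(\O\times\mathbb B)$ gives $v\cdot\nabla_x(u\cdot\chi)=0$, that is,
\[
v\cdot\nabla a+\sum_{i,j}v_iv_j\,\p_ib_j+\frac{|v|^2-3}{\sqrt6}\,v\cdot\nabla c=0\qquad\text{in distributions on }\O\times\mathbb B .
\]
This is a polynomial in $v$. Its terms of degree three, two and one show in turn that
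\[
\nabla c=0,\qquad e_{ij}:=\p_ib_j+\p_jb_i=0,\qquad\nabla a=0 .
\]
Since $\O$ is connected, $a$ and $c$ are constant, and they vanish by \eqref{cons}. Also $2\p_j\p_lb_i=\p_je_{il}+\p_le_{ij}-\p_ie_{jl}=0$. Hence $b=Mx+x_0$ with $M^T=-M$, and in particular $\operatorname{div}b=0$.

Next take $\psi=\phi(x)\chi_0$ in \eqref{weak}, with $\phi\in C^\infty(\R^3)$. This gives
\[
\Big|\int_\O b_m\cdot\nabla\phi\dd x\Big|=\Big|\iint_{\O\times\R^3}h_m\phi\sqrt\mu\dd x\dd v\Big|\lesssim_\phi\|\mu^{1/4}h_m\|_{L^2_{x,v}}\to0 .
\]
Therefore $\int_{\p\O}\phi\,b\cdot n\dd S=\int_\O b\cdot\nabla\phi\dd x=0$ for every $\phi$, which means that $b\in\mathcal R_\O$. The choice $R=b$ in \eqref{cons} shows that $b=0$.

\textit{Step 2: the convergence is strong.}
Fix a pair $(U,V)$. By \eqref{line} with $\tau=1$, for a.e.\ $(x,v)\in U\times V$,
\begin{equation}\label{shift}
u_m(x)\cdot\chi(v)=u_m(x+v)\cdot\chi(v)+E_m(x,v),
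\end{equation}
where
\[
E_m(x,v):=r_m(x+v,v)-r_m(x,v)-\int_0^1h_m(x+\sigma v,v)\dd\sigma .
\]
Since $U+\sigma v\subset\O$, we have $\|E_m\|_{L^2(U\times V)}\le2\|r_m\|_2+\|h_m\|_2\to0$. Multiply \eqref{shift} by $u_m(x)\cdot\chi(v)$ and integrate over $U\times V$. By \eqref{equiv} and $\|u_m\|_2=1$,
\[
\|u_m\|_{L^2(U)}^2\lesssim\|z_m\|_{L^2(U)}+\|E_m\|_{L^2(U\times V)},\qquad z_m(x):=\int_V\big(u_m(x+v)\cdot\chi(v)\big)\chi(v)\dd v .
\]
For each $x\in U$, the vector $z_m(x)$ is the image of $u_m$ under a fixed bounded linear map $L^2(\O;\R^5)\to\R^5$ of norm at most $|V|^{1/2}$. So $|z_m(x)|\le|V|^{1/2}$, and $z_m(x)\to0$ by Step 1. By dominated convergence, $z_m\to0$ in $L^2(U)$. Thus $u_m\to0$ in $L^2(U)$ for each of the finitely many sets $U$, which contradicts $\|u_m\|_2=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
Fix the time and assume that the right side of the estimate is finite. Since $\mu^{1/4}\lesssim\nu^{-1/2}$, the function $h$ in \eqref{h} satisfies
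\[
\|\mu^{1/4}h\|_{L^2_{x,v}}\lesssim\e^{-k}\|\mu^{1/4}\mathcal L_\alpha f\|_{L^2_{x,v}}+\e^s\|\nu^{-1/2}(g-\p_tf)\|_{L^2_{x,v}} .
\]
Both \eqref{weak} and \eqref{cons} hold, so Lemmas \ref{lem:l6} and \ref{lem:l2} apply. As $\O\times\mathbb B$ is bounded, $\|r\|_2\lesssim\|r\|_6$ and $\|h\|_2\lesssim\|\mu^{1/4}h\|_{L^2_{x,v}}$. Hence
\[
\|\P f\|_{L^6_{x,v}}\lesssim\|u\|_6\lesssim\|r\|_6+\|u\|_2+\|h\|_2\lesssim\|\IP f\|_{L^6_{x,v}}+\|\mu^{1/4}h\|_{L^2_{x,v}} .
\]
Insert the bound for $h$, take the sixth power, and divide by $\e^s$.
\end{proof}

\end{document}
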